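\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Del Pezzo models of conic bundles over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a conic bundle over a curve of genus $0$ with at most seven degenerate
fibres, defined over an infinite field of characteristic different from $2$, we
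show that it is birational over that field to a del Pezzo surface of the same
degree. No rational point is needed. Over a perfect field of this kind, it
follows that a minimal geometrically rational surface is birational to a del
Pezzo surface exactly when its degree is positive. The proof applies to quadric
bundles of any dimension. As an application, we characterise the separable
binary forms that are determinants of symmetric $n\times n$ matrices of forms of
degree $d$, for all $n\geq 3$ and $d\geq 1$.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the birational models of conic and quadric bundles over a
field that is not algebraically closed. Throughout, $K$ is an infinite field of
characteristic different from $2$, and birational maps are defined over $K$.

A minimal geometrically rational surface is a del Pezzo surface or a conic
bundle over a curve of genus $0$ (\cite{isk:minimal}). A conic bundle $X$ with
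$N$ degenerate geometric fibres has degree $(\omega_X\cdot\omega_X)=8-N$, so the
two classes can overlap only for $N\leq 7$. Relatively minimal conic bundles of
degree $3$, $5$ or $6$ are del Pezzo surfaces. In degrees $1$, $2$ and $4$ they
need not be (see \cite{isk:minimal}, \cite[Lemma~19]{kollarmella}, and
\cite{fls} for explicit criteria). For instance, the surfaces
$$y^2-az^2=p(x),$$
with $p$ separable of degree $4$ or $6$, have a pair of sections of
self-intersection $-2$ or $-3$ respectively. This leaves the question whether
the exceptions give new birational classes, or whether each of them has a del
Pezzo model.

The usual way to change the model is an elementary transformation. Degree $4$ is
studied from this point of view in \cite{kst} and \cite{prokshok}, and real
conic bundles in \cite{blancmangolte}. In degree $1$ there is always a rational
point. Koll\'ar and Mella \cite{kollarmella} show that the surface is then
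unirational and is birational to a weak del Pezzo surface. Trip \cite{trip} uses
elementary transformations to construct del Pezzo surfaces of degree $1$ over
finite fields. When rational points are dense, one can remove the unwanted curves
one transformation at a time. Without rational points, the centres come in
Galois orbits and have to be used all at once. We know of no earlier treatment
of this situation in degree $2$ over a general field. We answer the question in
all degrees by one argument.

\begin{theorem}\label{thm:dp}
Let $X\to B$ be a conic bundle over a curve of genus $0$ over $K$, with
$N\leq 7$ degenerate geometric fibres. Then $X$ is birational over $B$ to a
conic bundle that is a smooth del Pezzo surface of degree $8-N$.
\end{theorem}

Together with Iskovskikh's rigidity theorem, this determines which geometrically
rational surfaces have a del Pezzo model.

\begin{corollary}\label{cor:class}
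Suppose that $K$ is also perfect. A minimal smooth projective geometrically
rational surface $X$ over $K$ is birational to a del Pezzo surface if and only
if $(\omega_X\cdot\omega_X)>0$.
\end{corollary}

Theorem~\ref{thm:dp} is a case of a statement about quadric bundles of any
dimension (see Theorem~\ref{thm:family}). Roughly, if an open condition holds for
one quadric bundle over $\Kbar$ with a given non-empty discriminant, then every
quadric bundle over $K$ with that discriminant has a birational model that
satisfies the condition.

The model is obtained by changing the underlying quadratic lattice at a single
closed point, chosen so that the fibre has a point over the residue field $F$.
Over $\Kbar$, a change at just one of the conjugate points already reaches every
bundle with the given discriminant. Such a change does not descend to $K$.
However, it lies in a family parametrised by a vector space over $F$, and in that
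space the $K$-rational points are dense. The tools are classical. Changing a
lattice at one prime is Kneser's method \cite{kneser}, and the transformations we
use are Eichler's \cite{eichler}. The statement over $\Kbar$ is an elementary
instance of the uniformisation of bundles on curves (\cite{drinsimp},
\cite{heinloth}).

Another open condition is that the underlying vector bundle on $\PP^1$ is
balanced. This is often imposed as a genericity assumption (for instance in
\cite{hasstsch}). It can always be achieved over the ground field (see
Proposition~\ref{prop:balanced}), and this has a consequence that can be stated
without any geometry. For a symmetric $n\times n$ matrix $M$ we write
$$\disc M=(-1)^{n(n-1)/2}\det M.$$

\begin{theorem}\label{thm:det}
Let $n\geq 3$ and $d\geq 1$, and let $f\in K[x,y]$ be a separable form of degree
$nd$. Consider the equation $\disc M=f$, where $M$ is a symmetric $n\times n$
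matrix of forms of degree $d$ over $K$.
\begin{itemize}
\item[(i)] It has a solution if $n$ is odd, if $d$ is even, or if $n$ is even
and the curve $z^2=f(x,y)$ has a closed point of odd degree.
\item[(ii)] If $n$ is even and $d$ is odd, it has a solution if and only if
$f=\disc(xA_1+yA_2)$ for symmetric matrices $A_1,A_2\in K^{nd\times nd}$ that
have a common totally isotropic subspace over $K$ of dimension $n(d-1)/2$.
\end{itemize}
\end{theorem}

The case $d=1$ is that of pencils of quadrics. Bhargava, Gross and Wang
\cite{bgw} give a criterion for it in terms of norms, and Creutz \cite{creutz}
studies the corresponding local-global principle. The case $(n,d)=(3,2)$ over
$\QQ$ is due to Bruin \cite{bruin}, who obtains it from plane sections of Kummer
surfaces.

The density argument needs an infinite field, and we make no claim about finite
fields or about characteristic $2$.

\section{Preliminaries}

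We write $\Kbar$ for an algebraic closure of $K$, and $B$ for a smooth projective
geometrically connected curve of genus $0$ over $K$. We do not assume that $B$
has a rational point. For a symmetric bilinear form $b$ we put $q(v)=b(v,v)$. A
\emph{hyperbolic pair} is a pair of vectors $e,e'$ with $q(e)=q(e')=0$ and
$b(e,e')=1$. If $q(v)\neq 0$, the reflection in $v$ is
$$\tau_v(w)=w-\frac{2b(w,v)}{q(v)}\,v.$$

\subsection{Quadratic bundles}

\begin{definition}
A \emph{quadratic bundle} of rank $n$ on $B$, with values in a line bundle $L$,
is a vector bundle $V$ of rank $n$ together with a generically non-degenerate
symmetric bilinear form $b:V\times V\to L$. Its \emph{discriminant divisor}
$\Delta$ is the divisor of the section $\det b$ of
$L^{n}\otimes(\det V)^{-2}$. We call $V$ \emph{simple} if $\Delta$ is
geometrically reduced.
\end{definition}

The isotropic lines in $V$ form a quadric bundle $X(V)\to B$. Over $\Kbar$, near
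a point where $b$ has corank $1$, the form is
$\langle c_1,\ldots,c_{n-1},c_n\pi^k\rangle$, with $c_i$ units and $\pi$ a
uniformiser. The total space is smooth along that fibre exactly if $k=1$. Hence,
if $V$ is simple and $n\geq3$, then $X(V)$ is a smooth projective variety of
dimension $n-1$. \emph{Twisting} by a line bundle $L'$ replaces $(V,L)$ by
$(V\otimes L',L\otimes L'^{\,2})$ and does not change $X(V)$.

Let $P\notin\Delta$ be a closed point. Once a local generator of $L$ is chosen,
the completed stalk $\Lambda$ of $V$ at $P$ is a unimodular lattice in the
quadratic space $\Lambda[\pi^{-1}]$. For any other unimodular lattice $\Lambda_1$
in that space, there is a unique quadratic bundle $V_1$ that agrees with $V$
outside $P$ and has completed stalk $\Lambda_1$. We call $V_1$ a
\emph{modification of $V$ at $P$}. It has the same discriminant divisor as $V$,
and $X(V_1)$ is birational to $X(V)$ over $B$.

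\subsection{Conic bundles}\label{sec:conic}

A \emph{conic bundle} is a smooth projective surface $X$ with a morphism
$\phi:X\to B$ whose geometric fibres are smooth conics or pairs of distinct
lines. We do not require it to be relatively minimal. The relative anticanonical
embedding identifies $X$ with $X(V)$ for a quadratic form on the rank $3$ bundle
$V=(\phi_*\omega_{X/B}^{-1})^\vee$ (see for instance \cite{prok}). Since $X$ is
smooth, $V$ is simple. The number of degenerate geometric fibres is
\begin{equation}\label{eq:parity}
N=\deg\Delta=3\deg L-2\deg V.
\end{equation}

\subsection{A fibre with a point}

A quadric bundle may have no rational points, but some closed fibre always has a
point over its own field of definition.

\begin{lemma}\label{lemma:point}
Let $V$ be a simple quadratic bundle of rank $n\geq3$. There is a closed point
$P\notin\Delta$ such that the residue field $F$ of $P$ is separable over $K$ and
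the fibre of $V$ at $P$ is isotropic over $F$.
\end{lemma}

\begin{proof}
Put $X=X(V)$ and $m=\dim X$. Embed $X$ in a projective space of dimension larger
than $m$, and consider the Grassmannian of linear subspaces $\Pi$ of codimension
$m$. By Bertini's theorem, a general $\Pi$ meets $X$ in a non-empty finite
\'etale scheme.

Containing a given point is a condition of codimension $m$ on $\Pi$, and the
degenerate fibres have dimension $m-1$. So a general $\Pi$ misses them.
Containing two given distinct points is a condition of codimension $2m$, and
$X\times_BX$ has dimension $2m-1$. So a general $\Pi$ contains at most one point
of each geometric fibre.

Since $K$ is infinite, there is a $\Pi$ defined over $K$ with all three
properties. The points of $X\cap\Pi$ are defined over the separable closure of
$K$, and they map injectively and Galois-equivariantly to $B$. Hence each of them
has the same field of definition as its image. We take for $P$ the image of one
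of them.
\end{proof}

\section{Eichler transformations}\label{sec:eichler}

Let $S$ be a non-degenerate quadratic space of dimension at least $3$ over a
field $k$ of characteristic different from $2$. Suppose that $S$ contains a
hyperbolic pair $e,e'$. We write $S=H\perp S'$, where $H=ke+ke'$. For $u\in S'$,
the \emph{Eichler transformation} $E_{e,u}$ is the isometry given by
$$e\mapsto e,\qquad e'\mapsto e'+u-\tfrac12q(u)e,\qquad
w\mapsto w-b(w,u)e\quad(w\in S').$$
We define $E_{e',u}$ by exchanging $e$ and $e'$. Note that $E_{e,0}$ is the
identity and that $E_{e,-u}$ is the inverse of $E_{e,u}$. Hence the products
\begin{equation}\label{eq:word}
g(u_1,\ldots,u_{2r})=
E_{e,u_1}E_{e',u_2}\cdots E_{e,u_{2r-1}}E_{e',u_{2r}}\qquad(u_i\in S')
\end{equation}
form a subgroup $G$ of the orthogonal group $\Or(S)$. The following lemma is
classical (\cite{eichler}). We include a proof, since we need it in this exact
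form.

\begin{lemma}\label{lemma:eichler}
The subgroup $G$ is normal in $\Or(S)$ and the quotient is abelian. The image of
a reflection $\tau_v$ in $\Or(S)/G$ depends only on the class of $q(v)$ in
$k^*/k^{*2}$.
\end{lemma}

\begin{proof}
The group $\Gamma=\Or(H)\times\Or(S')$ permutes the Eichler transformations by
conjugation, so $G\Gamma$ is a group. We first show that $G\Gamma=\Or(S)$.

Let $g\in\Or(S)$ and write $g(e)=\alpha e+\beta e'+w$ with $w\in S'$. We may
multiply $g$ on the left by elements of $G\Gamma$. If $\alpha=\beta=0$, then
applying $E_{e,u}$ with $b(w,u)\neq0$ makes $\alpha$ non-zero. Using $\Or(H)$ we
can therefore arrange that $\alpha=1$. Since $2\beta+q(w)=0$, the map
$E_{e',-w}$ sends $g(e)$ to $e$, so we may assume $g(e)=e$. Then
$g(e')=\alpha'e+e'+w'$ with $w'\in S'$. The map $E_{e,-w'}$ sends this vector to
$e'$ and fixes $e$, and what remains lies in $\Or(S')$. Thus $G\Gamma=\Or(S)$,
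and $G$ is normal.

Let $u\in S'$ with $q(u)=2c\neq0$. Then
\begin{equation}\label{eq:weyl}
E_{e,u}\,E_{e',u/c}\,E_{e,u}=\tau_u\,\tau_{ce+e'},
\end{equation}
because both sides send $e,e',u$ to $-e'/c,-ce,-u$ and fix the vectors orthogonal
to these three. Since $\Or(S')$ is generated by reflections, it follows that
$\Or(H)$ surjects onto $\Or(S)/G$.

The group $\Or(H)$ is generated by the maps
$h_\lambda:(e,e')\mapsto(\lambda e,\lambda^{-1}e')$ and the exchange of $e$ and
$e'$, which conjugates $h_\lambda$ to $h_{1/\lambda}$. A vector $u$ as above
exists because $S'\neq0$. Applying (\ref{eq:weyl}) to $u$ and to $\lambda u$
shows that
$$h_{\lambda^2}=\tau_{\lambda^2ce+e'}\,\tau_{ce+e'}\in G
\qquad\mbox{for all }\lambda\in k^*.$$
Hence $\Or(S)/G$ is abelian. Finally, if $q(v)/q(w)$ is a square, then $\tau_v$
and $\tau_w$ are conjugate by Witt's theorem, so they have the same image.
\end{proof}

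\section{Quadratic bundles over the algebraic closure}\label{sec:closure}

In this section we work over $\Kbar$. We first describe simple quadratic bundles
on the affine line.

\begin{lemma}\label{lemma:affine}
Let $R=\Kbar[x]$, and let $\Sigma$ be a free $R$-module of rank $n\geq3$ with a
symmetric bilinear form whose determinant $\delta$ is non-zero and square-free.
\begin{itemize}
\item[(i)] $\Sigma$ is isometric to $\langle1,\ldots,1,\delta\rangle$.
\item[(ii)] If $\delta$ is not constant, there are $v,w\in\Sigma$ such that
$q(v)$ has degree $0$, $q(w)$ has degree $1$, and $\tau_v$ and $\tau_w$ preserve
$\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): By Tsen's theorem, $\Sigma$ contains a primitive isotropic vector $s$.
Suppose that $b(s,\Sigma)\subset(x-\theta)R$ for some $\theta\in\Kbar$. In a basis
starting with $s$, the first row and column of the Gram matrix are then divisible
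by $x-\theta$, and the corner entry is $0$. So $(x-\theta)^2$ divides $\delta$,
which is impossible. Hence $b(s,\Sigma)=R$, and $\Sigma$ has a hyperbolic plane
as an orthogonal summand.

A hyperbolic plane over $R$ is isometric to $\langle1,1\rangle$, and all units of
$R$ are squares. This proves the claim for $n=3$. For $n>3$ we split off one
summand $\langle 1\rangle$ and use induction.

\medskip
\noindent(ii): By (i), $\Sigma$ has an orthogonal summand with basis $s,s',w_0$,
where $s,s'$ is a hyperbolic pair orthogonal to $w_0$ and $q(w_0)=\delta$. We take
$v=s+s'$, so that $q(v)=2$. Let $\theta$ be a root of $\delta$, and write
$$\delta=c(x-\theta)+(x-\theta)^2h\qquad\mbox{with }c\in\Kbar^*,\ h\in R.$$
We take $w=w_0+(x-\theta)(s-\tfrac12hs')$. Then $q(w)=c(x-\theta)$ and
$b(w,\Sigma)\subset(x-\theta)R$, so $\tau_w$ preserves $\Sigma$.
\end{proof}

\begin{prop}\label{prop:onepoint}
Let $V$ and $W$ be simple quadratic bundles of rank $n\geq3$ on $\PP^1_\Kbar$,
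with values in the same line bundle $L$ and with the same non-empty discriminant
divisor $\Delta$. Let $t\notin\Delta$, and let $\Lambda$ be the completed stalk of
$V$ at $t$. Let $G$ be the group attached in Section~\ref{sec:eichler} to a
hyperbolic pair in $S=\Lambda[\pi^{-1}]$. Then there is a $g\in G$ such that $W$
is isometric to the modification of $V$ at $t$ with completed stalk $g\Lambda$.
\end{prop}

\begin{proof}
Choose a coordinate $x$ with its pole at $t$, and trivialise $L$ on
$\AA^1=\PP^1\setminus\{t\}$. By Lemma~\ref{lemma:affine}(i), the restrictions of
$V$ and $W$ to $\AA^1$ are isometric. So we may assume that $W$ is a modification
of $V$ at $t$, with completed stalk $\Lambda_1\subset S$. Unimodular lattices over
$\Kbar[[\pi]]$ have orthonormal bases, so $\Lambda_1=g_1\Lambda$ for some
$g_1\in\Or(S)$.

Let $v,w$ be sections of $V$ over $\AA^1$ as in Lemma~\ref{lemma:affine}(ii). The
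ratio $q(w)/q(v)$ does not depend on the trivialisation of $L$, and it has a
simple pole at $t$. Hence, in $S$, the values $q(v)$ and $q(w)$ represent the two
square classes of $\Kbar((\pi))$. Since $\Or(S)$ is generated by reflections,
Lemma~\ref{lemma:eichler} shows that $\tau_v$ and $\tau_w$ generate $\Or(S)/G$.

We can therefore write $g_1=\gamma g$ with
$\gamma\in\langle\tau_v,\tau_w\rangle$ and $g\in G$. The map $\gamma^{-1}$ is an
isometry of $V|_{\AA^1}$ and sends $\Lambda_1$ to $g\Lambda$. It gives the
required isometry.
\end{proof}

\section{An affine space of modifications}\label{sec:family}

We now return to the field $K$.

\begin{theorem}\label{thm:family}
Let $V$ be a simple quadratic bundle of rank $n\geq3$ on $B$, with values in $L$
and with non-empty discriminant divisor $\Delta$. Let $W$ be any quadratic bundle
of rank $n$ on $B_\Kbar$ with values in $L_\Kbar$ and discriminant divisor
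$\Delta_\Kbar$. Then there are an affine space $Z$ over $K$ and a vector bundle
$\sV$ on $B\times Z$, with an $L$-valued symmetric bilinear form, such that the
following hold.
\begin{itemize}
\item[(i)] For every geometric point $z$ of $Z$, the fibre $\sV_z$ is a quadratic
bundle with discriminant divisor $\Delta$.
\item[(ii)] For every $z\in Z(K)$, the fibre $\sV_z$ is a modification of $V$ at
a closed point.
\item[(iii)] For some $z_0\in Z(\Kbar)$, the fibre $\sV_{z_0}$ is isometric to
$W$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ and $F$ be as in Lemma~\ref{lemma:point}. Since $F/K$ is separable, the
completed local ring at $P$ is isomorphic to $F[[\pi]]$ as a $K$-algebra. The
completed stalk $\Lambda$ of $V$ is unimodular and has isotropic reduction. By
Hensel's lemma it has a basis $e,e',w_1,\ldots,w_{n-2}$, where $e,e'$ is a
hyperbolic pair orthogonal to the $w_j$.

Let $a$ and $r$ be positive integers, to be chosen at the end. Let $U$ be the
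$F$-span of the vectors $\pi^iw_j$ with $|i|\leq a$. We regard $U^{2r}$ as a
finite dimensional vector space over $K$, and we let $Z$ be the corresponding
affine space.

\medskip
\noindent\emph{The family}: Let $A$ be the coordinate ring of $Z$, and put
$$\Lambda_A=\Lambda\otimes_{F[[\pi]]}(F\otimes_KA)[[\pi]],\qquad
S_A=\Lambda_A[\pi^{-1}].$$
Formula (\ref{eq:word}), applied to the universal point
$(u_1,\ldots,u_{2r})\in(U\otimes_KA)^{2r}$, gives an isometry $g$ of $S_A$. Choose
$m$ such that
$$\pi^m\Lambda_A\subset g\Lambda_A\subset\pi^{-m}\Lambda_A,$$
and put $T=\pi^{-m}\Lambda_A/g\Lambda_A$. In the exact sequence
$$0\to T\to S_A/g\Lambda_A\to S_A/\pi^{-m}\Lambda_A\to0,$$
the last two modules are isomorphic to $S_A/\Lambda_A$, which is free over $A$.
Hence $T$ is projective over $A$.

The module $T$ is a quotient of
$\pi^{-m}\Lambda_A/\pi^m\Lambda_A=\bigl(V(mP)/V(-mP)\bigr)\otimes_KA$. We regard
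it as a coherent sheaf on $B\times Z$, supported on $P\times Z$, and we define
$$\sV=\ker\bigl(V(mP)\otimes_KA\to T\bigr).$$
Since $T$ is flat over $Z$, so is $\sV$, and its formation commutes with base
change on $Z$. Its fibres are subsheaves of vector bundles on a smooth curve, so
they are locally free. Hence $\sV$ is a vector bundle. It agrees with
$V\otimes_KA$ outside $P\times Z$, and its completion along $P\times Z$ is
$g\Lambda_A$. Because $g$ is an isometry, the form on $\sV$ takes values in $L$ and
is non-degenerate along $P\times Z$. This proves (i) and (ii).

\medskip
\noindent\emph{The special point}: The points $t_\sigma$ of $B_\Kbar$ above $P$
correspond to the $K$-embeddings $\sigma:F\to\Kbar$. Separability gives
$$(F\otimes_K\Kbar)[[\pi]]=\prod_\sigma\Kbar[[\pi]],\qquad
Z(\Kbar)=\prod_\sigma(U\otimes_{F,\sigma}\Kbar)^{2r}.$$
Write $\Lambda_\sigma$ for the completed stalk of $V_\Kbar$ at $t_\sigma$. For
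$z=(z_\sigma)\in Z(\Kbar)$, the completed stalk of $\sV_z$ at $t_\sigma$ is
$g(z_\sigma)\Lambda_\sigma$. The components $z_\sigma$ can be chosen
independently of one another.

Fix one embedding $\rho$. We apply Proposition~\ref{prop:onepoint} at $t_\rho$,
with the image of the hyperbolic pair $e,e'$. It gives an integer $r$ and vectors
$u_1,\ldots,u_{2r}$ in the $\Kbar((\pi))$-span of the $w_j$, such that $W$ is
isometric to the modification of $V_\Kbar$ at $t_\rho$ with completed stalk
$g(u_1,\ldots,u_{2r})\Lambda_\rho$. The stabiliser of $\Lambda_\rho$ is open in the
$\pi$-adic topology, and (\ref{eq:word}) is continuous in the $u_i$. So we can
truncate the Laurent series in the $u_i$ without changing this lattice. For $a$
large enough, the $u_i$ then lie in $U\otimes_{F,\rho}\Kbar$.

With these values of $a$ and $r$, let $z_0$ have component $(u_1,\ldots,u_{2r})$
at $\rho$ and component $0$ at every other embedding. Since $g(0,\ldots,0)$ is the
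identity, $\sV_{z_0}$ is isometric to $W$. This proves (iii).
\end{proof}

Since $K$ is infinite, every non-empty open subset of $Z$ has a $K$-rational
point. To find a modification of $V$ with a given open geometric property, it
therefore suffices to exhibit one bundle $W$ over $\Kbar$ that has it.

\section{Del Pezzo models}\label{sec:dp}

We use the following standard facts, valid over an algebraically closed field of
characteristic different from $2$ (see \cite{demazure}). Let $Y$ be a del Pezzo
surface of degree at least $2$, and let $y\in Y$ be a point that lies on no
$(-1)$-curve. There are only finitely many such curves. If the degree is at least
$3$, the blow-up of $Y$ at $y$ is a del Pezzo surface. If the degree is $2$, the
same holds provided that $y$ also lies off the ramification curve of the
anticanonical double cover $Y\to\PP^2$. That curve is smooth and irreducible of
genus $3$.

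\begin{lemma}\label{lemma:dpbar}
Let $\theta_1,\ldots,\theta_N\in\PP^1(\Kbar)$ be distinct points, with $N\leq7$.
There is a conic bundle $Y\to\PP^1_\Kbar$ that is a del Pezzo surface and that
degenerates exactly over the $\theta_i$.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$ we take the blow-up of $\PP^2$ at one point.
Suppose that $Y'$ has been constructed for $\theta_1,\ldots,\theta_{N-1}$. It has
degree $9-N\geq2$. Its fibre over $\theta_N$ is a smooth rational curve of
self-intersection $0$, so it is neither a $(-1)$-curve nor a curve of genus $3$.
Blowing up a general point of that fibre gives $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
First suppose that $N\geq1$. Write $X=X(V)$ as in Section~\ref{sec:conic}, where
$V$ has values in $L$. Let $Y\to B_\Kbar$ be the conic bundle that
Lemma~\ref{lemma:dpbar} gives for the points of $\Delta$. Write $Y=X(W)$, where
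$W$ has values in $L_1$. By (\ref{eq:parity}), both $\deg L$ and $\deg L_1$ are
congruent to $N$ modulo $2$. After twisting $W$, we may assume that
$L_1=L_\Kbar$.

Let $\sV$ be the family from Theorem~\ref{thm:family}. The scheme $X(\sV)$ is a
relative effective Cartier divisor over $Z$ in a $\PP^2$-bundle over $B\times Z$.
Its geometric fibres are smooth by (i). Hence $X(\sV)\to Z$ is smooth and
projective. Ampleness on fibres is an open condition, so the points $z$ for which
$X(\sV_z)$ has ample anticanonical bundle form an open subset of $Z$. This subset
is non-empty by (iii), so it contains a point $z\in Z(K)$. By (ii), the del Pezzo
surface $X(\sV_z)$ is birational to $X$ over $B$. It has $N$ degenerate geometric
fibres, so its degree is $8-N$.

If $N=0$, then $X_\Kbar$ is a Hirzebruch surface. Either it is
$\PP^1\times\PP^1$, and there is nothing to prove, or it has a unique section of
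negative self-intersection. The normal bundle of that section has no non-zero
global sections, so it gives a reduced isolated point of the Hilbert scheme. By
uniqueness it is defined over $K$. Then $X$ is birational over $B$ to
$B\times\PP^1$, which is a del Pezzo surface of degree $8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
By \cite[Theorem~1]{isk:minimal}, $X$ is a del Pezzo surface or a relatively
minimal conic bundle over a curve of genus $0$. If its degree is positive, the
result follows from Theorem~\ref{thm:dp}.

Suppose that its degree is at most $0$. Iskovskikh's rigidity theorem
(\cite{isk:factor}, see also \cite{prok}) states that every birational map from
$X$ to a minimal surface is then a composition of elementary transformations and
isomorphisms of conic bundles. These preserve the degree. On the other hand, a
del Pezzo surface contracts to a minimal surface of positive degree. So $X$ is not
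birational to a del Pezzo surface.
\end{proof}

The del Pezzo model also provides birational involutions that cannot be seen on
the original surface.

\begin{corollary}
A conic bundle over a curve of genus $0$ over $K$, with six or seven degenerate
geometric fibres, has a birational involution that does not preserve the
fibration.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dp}, we may assume that the surface is a del Pezzo surface of
degree $2$ or $1$. Let $\kappa$ be the canonical class and $\Phi$ the class of a
geometric fibre. The Geiser involution sends $\Phi$ to $-2\kappa-\Phi$, and the
Bertini involution sends $\Phi$ to $-4\kappa-\Phi$. Neither class equals $\Phi$,
because $\Phi^2=0$ and $\kappa^2>0$.
\end{proof}

\section{Applications to determinants of symmetric matrices}\label{sec:det}

In this section $B=\PP^1$. A vector bundle $\bigoplus\sO(a_i)$ is \emph{balanced}
if $|a_i-a_j|\leq1$ for all $i,j$. This is equivalent to the vanishing of $H^1$ of
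its endomorphism bundle, so it is an open condition in families.

\begin{prop}\label{prop:balanced}
Every simple quadratic bundle $V$ of rank $n\geq3$ on $\PP^1_K$ with non-empty
discriminant divisor has a balanced modification.
\end{prop}

\begin{proof}
Let $V$ have values in $\sO(\ell)$, and put $N=\deg\Delta$. By
Theorem~\ref{thm:family}, it suffices to construct a balanced $W$ over $\Kbar$
with the same rank, line bundle and discriminant divisor.

Let $W=\bigoplus\sO(a_i)$ be the balanced bundle with the same rank and degree as
$V$, and put $d_i=\ell-2a_i$. The $d_i$ have sum $N>0$, they have the same parity,
and they differ by at most $2$. Hence either all $d_i$ are non-negative, or all
$d_i$ are $\pm1$.

In the first case, we factor an equation of $\Delta_\Kbar$ as $f_1\cdots f_n$ with
$\deg f_i=d_i$, and we give $W$ the form $\langle f_1,\ldots,f_n\rangle$. In the
second case, we pair each index $i$ having $d_i=-1$ with an index $j$ having
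$d_j=1$. Then $a_i+a_j=\ell$, so $\sO(a_i)\oplus\sO(a_j)$ carries a non-degenerate
hyperbolic form with values in $\sO(\ell)$. On the remaining $N$ summands we use
the $N$ linear factors of the equation of $\Delta_\Kbar$.
\end{proof}

Let $V$ be a quadratic bundle of rank $n$ with values in $\sO(\ell)$. The section
$(-1)^{n(n-1)/2}\det b$ is a binary form of degree $n\ell-2\deg V$, well defined
up to $K^{*2}$. We call it the \emph{discriminant form} of $V$. It is determined
by $\Delta$ and by its square class over $K(\PP^1)$. Hence it is unchanged by
twisting, by modification, and by adding a hyperbolic plane $\sO\oplus\sO(\ell)$.

\begin{lemma}\label{lemma:crit}
Let $n$, $d$ and $f$ be as in Theorem~\ref{thm:det}. The equation $\disc M=f$ has
a solution if and only if there is a quadratic bundle of rank $n$ on $\PP^1_K$
with discriminant form $f$ and values in $\sO(\ell)$, for some
$\ell\equiv d\pmod2$.
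\end{lemma}

\begin{proof}
A solution $M$ defines such a form on $\sO^n$. Conversely, given the bundle $V$,
we twist it so that $\ell=d$. Since $\deg f=nd$, we then have $\deg V=0$. By
Proposition~\ref{prop:balanced}, $V$ has a balanced modification, and a balanced
bundle of degree $0$ is trivial. Its Gram matrix $M$ has entries of degree $d$ and
satisfies $\disc M=c^2f$ with $c\in K^*$. We remove $c$ by scaling one basis
vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
(i): If $n$ is odd, we take the form $\langle f\rangle$ on $\sO$, with values in
$\sO(nd)$, and we add $(n-1)/2$ hyperbolic planes. Since $nd\equiv d\pmod2$,
Lemma~\ref{lemma:crit} applies.

If $n$ is even, let $\phi:C\to\PP^1$ be the double cover $z^2=f(x,y)$. For a line
bundle $\sL$ on $C$, the norm is a quadratic form on $\phi_*\sL$ with values in
$\sO(\deg\sL)$. Locally it is a unit multiple of $\langle1,-f\rangle$, so its
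discriminant form is $f$. We add $(n-2)/2$ hyperbolic planes. Then
Lemma~\ref{lemma:crit} applies as soon as $\deg\sL\equiv d\pmod2$. For even $d$ we
take $\sL=\sO_C$. For odd $d$ we take the line bundle of a closed point of odd
degree.

\medskip
\noindent(ii): We use hyperbolic reduction (see \cite{kuznetsov}). A pencil
$xA_1+yA_2$ is a form on $\sO^{nd}$ with values in $\sO(1)$. Let $I\subset K^{nd}$
be a common totally isotropic subspace of dimension $n(d-1)/2$. Suppose that the
induced map
\begin{equation}\label{eq:reduce}
\sO^{nd}\to I^\vee\otimes\sO(1)
\end{equation}
is surjective, and write $I^\perp$ for its kernel. Then $V=I^\perp/(I\otimes\sO)$
is a vector bundle of rank $n$ with a form with values in $\sO(1)$. Locally on
$\PP^1$, the pencil is the orthogonal sum of $V$ and of hyperbolic planes. So the
pencil and $V$ have the same discriminant form.

Suppose that the pencil has discriminant $f$. If (\ref{eq:reduce}) were not
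surjective, some non-zero vector of $I\otimes\Kbar$ would lie in the radical of a
member of the pencil. This vector is isotropic for every member. As in the proof
of Lemma~\ref{lemma:affine}(i), it would follow that $f$ has a double root. So
(\ref{eq:reduce}) is surjective, and Lemma~\ref{lemma:crit} applied to $V$ gives
a solution $M$.

For the converse we use a symmetric linearisation, of a kind that is standard for
matrix polynomials of odd degree (see \cite{antvol}). Let $d=2k+1$, and let
$M=\sum_{j=0}^dM_jx^jy^{d-j}$ be a solution. On the space of tuples
$(v_0,\ldots,v_k,w_1,\ldots,w_k)$ of vectors in $K^n$, consider the pencil
$$\sum_{i=0}^kv_i^t\,(yM_{2i}+xM_{2i+1})\,v_i
+2\sum_{i=1}^kw_i^t\,(xv_{i-1}-yv_i).$$
The subspace $I=\{v_0=\cdots=v_k=0\}$ is totally isotropic and has dimension
$nk=n(d-1)/2$. The map (\ref{eq:reduce}) has components $xv_{i-1}-yv_i$, so it is
surjective. Its kernel is described by $v_i=x^iy^{k-i}v$, and there the form
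equals $v^tMv$. Hence $V$ is $\sO(-k)^n$ with Gram matrix $M$. The pencil therefore
has discriminant $c^2f$ with $c\in K^*$, and scaling one coordinate removes $c$.
\end{proof}

\begin{remark}
The condition in (ii) can fail. Suppose that $K\subset\RR$, that $n$ is even and
$d$ is odd, and that $f=\disc M$ has no real zeros. The signature of $M(x,y)$ is
constant on the unit circle, and $M(-x,-y)=-M(x,y)$. So the signature is $0$, and
$\disc M$ is positive. Hence negative definite forms do not occur.
\end{remark}

\begin{remark}
Theorem~\ref{thm:det}(i) and Proposition~\ref{prop:balanced} are false for $n=2$.
Suppose that a separable quartic can be written as $f=f_2^2-f_1f_3$, with the
$f_i$ quadratic. Then $\{f_1=0,\ z=f_2\}$ is a divisor of degree $2$ on the genus
$1$ curve $C:z^2=f$. It embeds in $\PP^1$, so it is not a fibre of $C\to\PP^1$.
Since the fibres form a complete linear system, subtracting a fibre gives a
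non-zero rational point on the Jacobian of $C$. There is therefore no such
representation when the Jacobian has trivial Mordell-Weil group.
\end{remark}

\end{document}
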